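\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{paralist}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tod}{\xrightarrow{\ \mathrm{d}\ }}
\newcommand{\toP}{\xrightarrow{\ \mathbb{P}\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\allowdisplaybreaks

\begin{document}

\title{\textbf{A short proof of the limit theorems\\for mixed-norm sequence spaces}}
\author{Claude}
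\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Juhos, Kabluchko, and Prochno proved Poincar\'e--Maxwell--Borel principles for a uniform random matrix in the unit ball of $\ell_p^m(\ell_q^n)$, and seven central and non-central limit theorems for its $\ell_r(\ell_s)$-norm. We give a short, self-contained proof of these results for the full range of parameters. The six limit theorems with $n\to\infty$ are read off from one expansion of the norm that is uniform in $m$ and $n$. The expansion needs only Taylor's formula and a moment bound for averages of independent random variables. It also gives convergence of all moments.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Many questions about a high-dimensional body can be phrased as questions about a point drawn uniformly from it. The coordinates of that point are dependent, yet they often obey the limit laws of independent random variables. For $\ell_p$-balls this is explained by the representation of Schechtman and Zinn~\cite{SZ} and of Rachev and R\"uschendorf~\cite{RR}, which obtains the point by normalizing a vector with independent entries. Juhos, Kabluchko, and Prochno~\cite{JKP} extended this theory to mixed-norm balls. Here we reprove their main results, namely their Proposition~1 and Theorems~A--E, and we keep these labels. The results continue two lines of research.

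\textit{Motivation 1: the law of a few coordinates.} Finitely many rescaled coordinates of a random point on a high-dimensional Euclidean sphere are nearly independent and Gaussian. Diaconis and Freedman~\cite{DF} quantified this Poincar\'e--Maxwell--Borel lemma and traced its history. Versions for $\ell_p$-spheres appear in~\cite{RR,NR}. Theorems~\ref{A} and~\ref{B} are the mixed-norm versions.

\textit{Motivation 2: the law of a second norm.} Schechtman and Schmuckenschl\"ager~\cite{SS} found a threshold for the volume of the intersection of an $\ell_p$-ball with a dilated $\ell_q$-ball. The behaviour at the threshold is governed by a central limit theorem for the $\ell_q$-norm of a random point of the $\ell_p$-ball; see Schmuckenschl\"ager~\cite{Sch} and Kabluchko, Prochno, and Th\"ale~\cite{KPT}. For mixed norms the scale and the limit depend on which dimensions grow and on which exponents coincide. This leads to the seven assertions of Theorems~\ref{C}--\ref{E}.

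We know of no proof of these theorems other than the one in~\cite{JKP}, which takes the seven assertions in turn. Its hardest part is the regime where both dimensions grow. There it uses moderate deviation principles, including one for variables without exponential moments~\cite{EL}, von Bahr's theorem on convergence of moments~\cite{vB}, second-order Stirling expansions, and the limit theorem of~\cite{KPT}.

We use none of these. We expand the contribution of a single row with a remainder that is small in every $L^k$. Since the contribution and its main term are both centred, \emph{the remainder is centred too}. Averaging over $m$ independent rows therefore shrinks it by $m^{-1/2}$, the same factor as for the main term. Thus the remainder stays negligible however $m$ depends on $n$, and fixed and growing $m$ are covered by one statement, Theorem~\ref{F}.

That statement and this way of reaching it are the contribution of the present note; the ingredients are known. The splitting into row norms and directions, the use of an average of $n$ independent variables for the radial part, and the linear statistic $\bar a-\bar b$ of Section~\ref{sec:weak} all occur in~\cite{JKP}. Uniform sampling from nested $\ell_p$-balls was studied earlier by Sinz and Bethge~\cite{SB}. Lemma~\ref{lem:av} is an elementary form of the Marcinkiewicz--Zygmund inequality~\cite{MZ}, and Lemma~\ref{lem:taylor} is Cram\'er's device for functions of sample moments~\cite[Section~27.7]{Cra}. The symmetry argument for empirical measures is standard in propagation of chaos~\cite{Szn}.

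\subsubsection*{The mathematical setup}

Throughout, $p,q\in(0,\infty]$ and $m,n\in\N$. A fraction whose denominator contains an infinite exponent is read as $0$. For $x\in\R^{m\times n}$ with rows $x_1,\dots,x_m$ put
\[
\|x\|_{p,q}:=\bigl\|(\|x_i\|_q)_{i\le m}\bigr\|_p,\qquad \B_{p,q}^{m,n}:=\{x:\|x\|_{p,q}\le1\}.
\]
The unit ball of $\ell_p^m$ is $\B_p^m$. Let $g_p(t):=\e^{-t^p/p}$ for $p<\infty$ and $g_\infty:=\mathbf 1_{[0,1]}$. A real random variable $\xi$ is \emph{$p$-Gaussian} if its density is proportional to $g_p(|x|)$. For such $\xi$ we write, as in~\cite{JKP},
\[
M_p^\alpha:=\E|\xi|^\alpha,\qquad C_p^{\alpha,\beta}:=\Cov(|\xi|^\alpha,|\xi|^\beta),\qquad V_p^\alpha:=\Var|\xi|^\alpha .
\]
For $p<\infty$ the variable $|\xi|^p$ has the gamma law with shape $1/p$ and scale $p$, so $M_p^p=1$ and $V_p^p=p$.

\subsection{Main results---the probabilistic representation}

Take $p$-Gaussian variables $(\xi_{i,j})_{i,j\ge1}$, $q$-Gaussian variables $(\eta_{i,j})_{i,j\ge1}$, and a standard exponential variable $E$, all independent. With $\xi_i:=(\xi_{i,j})_{j\le n}$ and $\eta_i:=(\eta_{i,j})_{j\le n}$, set
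\[
\rho_i:=n^{-1/p}\|\xi_i\|_p,\qquad \Theta_i:=\frac{\eta_i}{\|\eta_i\|_q},\qquad
T:=\begin{cases}\e^{E/(mn)}\bigl(\frac1m\sum_{i=1}^m\rho_i^p\bigr)^{1/p}&\text{if }p<\infty,\\ 1&\text{if }p=\infty.\end{cases}
\]
From now on $X$ is the $m\times n$ matrix with rows
\begin{equation}\label{eq:X}
X_i:=m^{-1/p}\,\frac{\rho_i\Theta_i}{T},\qquad\text{and}\qquad R_i:=\|X_i\|_q=m^{-1/p}\,\frac{\rho_i}{T}.
\end{equation}

\begin{prop}\label{prop:rep}
\begin{asparaenum}[(a)]
\item The matrix $X$ is uniformly distributed on $\B_{p,q}^{m,n}$.
\item The vectors $(R_i)_{i\le m},\Theta_1,\dots,\Theta_m$ are independent, and the law of $\Theta_i=X_i/R_i$ is the cone measure of $\ell_q^n$. Each $\rho_i$ has the law of $|\zeta|^{1/n}$, where $\zeta$ is $\frac pn$-Gaussian.
\item The vector $(R_i)_{i\le m}$ has density $\frac{(2n)^m}{\vol(\B_{p/n}^m)}\prod_{i=1}^m t_i^{n-1}$ on $\B_p^m\cap[0,\infty)^m$.
\end{asparaenum}
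\end{prop}

\subsection{Main results---Poincar\'e--Maxwell--Borel principles}

We write $\cL(Z)$ for the law of $Z$. Convergence in probability of random measures refers to the L\'evy--Prokhorov metric.

\begin{thm}[$m\to\infty$, $n$ fixed]\label{A}
\begin{asparaenum}[(a)]
\item For every fixed $k$ we have $(m^{1/p}X_i)_{i\le k}\tod(\rho_i\Theta_i)_{i\le k}$.
\item We have $\frac1m\sum_{i=1}^m\delta_{m^{1/p}R_i}\toP\cL(\rho_1)$ and $\frac1m\sum_{i=1}^m\delta_{m^{1/p}X_i}\toP\cL(\rho_1\Theta_1)$.
\end{asparaenum}
\end{thm}

\begin{thm}[$n\to\infty$, $m=m(n)$ arbitrary]\label{B}
Put $\widetilde X_{i,j}:=m^{1/p}n^{1/q}X_{i,j}$.
\begin{compactenum}[(a)]
\item For fixed $k,l$ with $k\le m$ eventually, $(\widetilde X_{i,j})_{i\le k,j\le l}\tod(\eta_{i,j})_{i\le k,j\le l}$.
\item We have $\frac1{mn}\sum_{i=1}^m\sum_{j=1}^n\delta_{\widetilde X_{i,j}}\toP\cL(\eta_{1,1})$.
\end{compactenum}
\end{thm}

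\subsection{Main results---weak limit theorems}

Fix $r\in(0,\infty)$ and $s\in(0,\infty]$. Our $(p,q,r,s)$ is $(p_1,q_1,p_2,q_2)$ in~\cite{JKP}. Define
\[
\mu_n:=\E\bigl[\rho_1^r\|\Theta_1\|_s^r\bigr]=M_{p/n}^{r/n}\,\E\|\Theta_1\|_s^r,\qquad
F:=\frac{m^{1/p-1/r}}{\mu_n^{1/r}}\,\|X\|_{r,s}.
\]
If $q=s$, then $\mu_n=M_{p/n}^{r/n}$. For $s<\infty$ let
\[
c_n:=n^{1/s-1/q}(M_q^s)^{1/s},\qquad \psi(x):=\frac{|x|^s/M_q^s-1}{s}-\frac{|x|^q-1}{q}.
\]
The variable $\psi(\eta_{1,1})$ is centred, with variance
\[
\tau^2:=\frac{V_q^q}{q^2}-\frac{2C_q^{q,s}}{qsM_q^s}+\frac{V_q^s}{(sM_q^s)^2}.
\]
Below, $N,N_1,N_2,\dots$ are independent standard Gaussian variables, independent of $E$.

\begin{thm}[$m\to\infty$, $n$ fixed]\label{C}
For every $s\in(0,\infty]$ we have $\sqrt m\,(F-1)\tod\sigma N$, where
\[
\sigma^2:=\frac1{np}-\frac1{r^2}-\frac{2C_{p/n}^{p/n,r/n}}{prM_{p/n}^{r/n}}+\frac{M_{p/n}^{2r/n}\,\E\|\Theta_1\|_s^{2r}}{(r\mu_n)^2}.
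\]
\end{thm}

\begin{thm}[$m$ fixed, $n\to\infty$]\label{D}
Suppose that $s<\infty$.
\begin{compactenum}[(a)]
\item For $q\ne s$: \ $\sqrt n\,\bigl(m^{1/p-1/r}c_n^{-1}\|X\|_{r,s}-1\bigr)\tod\frac{\tau}{\sqrt m}N$.
\item For $q=s$ and $p<\infty$: \ $mn\bigl(1-m^{1/p-1/r}\|X\|_{r,s}\bigr)\tod E+\frac{p-r}{2p}\sum_{i=1}^{m-1}N_i^2$.
\item For $q=s$ and $p=\infty$: \ $mn\bigl(1-m^{-1/r}\|X\|_{r,s}\bigr)$ converges in distribution to a sum of $m$ independent standard exponential variables.
\end{compactenum}
\end{thm}

\begin{thm}[$n\to\infty$, $m=m(n)\to\infty$]\label{E}
Suppose that $s<\infty$.
\begin{compactenum}[(a)]
\item For $q\ne s$: \ $\sqrt{mn}\,(F-1)\tod\tau N$.
\item For $q=s$ and $p<\infty$: \ $\sqrt m\,n\,(F-1)\tod\frac{|r-p|}{\sqrt2\,p}N$.
\item For $q=s$ and $p=\infty$: \ $\sqrt m\,n\,(F-1)\tod N$.
\end{compactenum}
\end{thm}

Theorems~\ref{D} and~\ref{E} will follow from the next result. In it, $\cO(\varepsilon)$ denotes a quantity whose $L^k$-norm is at most $C_k\varepsilon$ for every $k\in\N$, where $C_k$ does not depend on $m$ or $n$. We put
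\[
W_i:=\sqrt{n/p}\,(\rho_i^p-1)\quad\text{if }p<\infty,\qquad E_i:=-n\log\rho_i\quad\text{if }p=\infty .
\]
Each $W_i$ is the standardized sum of the $n$ i.i.d.\ variables $|\xi_{i,j}|^p$. The $E_i$ are independent and standard exponential, because $\mathbb P[\rho_i\le t]=t^n$ on $[0,1]$ when $p=\infty$.

\begin{thm}[all $m$ and $n$]\label{F}
Suppose that $s<\infty$.
\begin{compactenum}[(a)]
\item In all cases $\mu_n^{1/r}=c_n\bigl(1+\cO(n^{-1})\bigr)$ and
\[
mn(F-1)=\sum_{i=1}^m\sum_{j=1}^n\psi(\eta_{i,j})+\cO(\sqrt m).
\]
\item If $q=s$ and $p<\infty$, then $\mu_n^{1/r}=1+\frac{r-p}{2pn}+\cO(n^{-3/2})$ and, with $\overline W:=\frac1m\sum_{i=1}^mW_i$,
\[
mn(F-1)=\frac{r-p}{2p}\biggl(\sum_{i=1}^m(W_i-\overline W)^2-m\biggr)-E+\cO\bigl(\sqrt{m/n}\bigr).
\]
\item If $q=s$ and $p=\infty$, then $\mu_n^{1/r}=1-\frac1n+\cO(n^{-2})$ and
\[
mn(F-1)=\sum_{i=1}^m(1-E_i)+\cO\bigl(\sqrt{m/n}\bigr).
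\]
\end{compactenum}
\end{thm}

\begin{rem}
The proofs show that the normalized variables in Theorems~\ref{C}--\ref{E} are bounded in every $L^k$, so all their moments converge as well. The applications in~\cite{JKP} to volumes of intersections are deduced there from Theorems~\ref{C}--\ref{E} and Stirling's formula. We do not revisit that deduction.
\end{rem}

\section{Notation and preliminaries}

\subsection{Notation}

Let a random vector $Z$ and a number $\varepsilon>0$ depend on $(m,n)$. As above, $Z=\cO(\varepsilon)$ means
\[
\sup_{m,n}\E|Z/\varepsilon|^k<\infty\qquad\text{for every }k\in\N,
\]
where $|\cdot|$ is the Euclidean norm. The exponents $p,q,r,s$ are always fixed. When a dimension is declared fixed too, the supremum runs over the other one. By the inequalities of Minkowski and H\"older,
\[
\cO(\varepsilon)+\cO(\delta)=\cO(\varepsilon+\delta),\quad \cO(\varepsilon)\cO(\delta)=\cO(\varepsilon\delta),\quad |\cO(\varepsilon)|^t=\cO(\varepsilon^t)\ \ (t>0),\quad \E[\cO(\varepsilon)]=\cO(\varepsilon).
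\]
A bar denotes the average over the rows, as in $\bar a=\frac1m\sum_{i=1}^ma_i$.

\subsection{Polar coordinates}

Let $\|\cdot\|$ be a continuous quasinorm on $\R^d$ with unit ball $K$. Its \emph{cone measure} is given by $\kappa(A):=\vol([0,1]A)/\vol(K)$ for Borel subsets $A$ of the unit sphere. In the coordinates $x=t\theta$ with $t=\|x\|$,
\begin{equation}\label{eq:polar}
\dd x=d\vol(K)\,t^{d-1}\,\dd t\,\kappa(\dd\theta),
\end{equation}
since both sides give mass $t^d\vol(K)\kappa(A)$ to each set $[0,t]A$. In probabilistic terms:
\begin{itemize}
\item[(P)] A random vector $Z$ has density proportional to $g(\|x\|)$ if and only if $\|Z\|$ and $Z/\|Z\|$ are independent, $\|Z\|$ has density proportional to $t^{d-1}g(t)$, and $Z/\|Z\|$ has law $\kappa$.
\end{itemize}

\subsection{Auxiliary tools and results}

\begin{lem}[averaging]\label{lem:av}
Let $Z_1,\dots,Z_\nu$ be i.i.d.\ centred real random variables with $Z_1=\cO(\varepsilon)$, where $\nu$ may depend on $(m,n)$. Then $\frac1\nu\sum_{i=1}^\nu Z_i=\cO(\varepsilon/\sqrt\nu)$.
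\end{lem}

\begin{proof}
Expand $\E(\sum_iZ_i)^k$ for even $k$. A term vanishes if some index occurs in it exactly once. Every other term involves at most $k/2$ distinct indices, so there are at most $C_k\nu^{k/2}$ such terms. Each is at most $\E Z_1^k$ by H\"older's inequality.
\end{proof}

\begin{lem}[Taylor's formula]\label{lem:taylor}
Let $f$ be a fixed Borel function on a neighbourhood $D$ of $0$ in $\R^d$, smooth near $0$, and let $P$ be its Taylor polynomial of degree $l-1$ at $0$. Let $Z$ take values in $D$. If $Z=\cO(\varepsilon)$ with $\varepsilon\le1$, and $f(Z)=\cO(\varepsilon^{-c})$ for some constant $c\ge0$, then $f(Z)=P(Z)+\cO(\varepsilon^l)$.
\end{lem}

\begin{proof}
Choose $C,\delta>0$ such that $|f(z)-P(z)|\le C|z|^l$ for $|z|\le\delta$. Whether or not $|Z|\le\delta$,
\[
|f(Z)-P(Z)|\le C|Z|^l+\bigl(|f(Z)|+|P(Z)|\bigr)\bigl(|Z|/\delta\bigr)^{l+c}=\cO(\varepsilon^l)+\cO(\varepsilon^{-c})\,\cO(\varepsilon^{l+c}).\qedhere
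\]
\end{proof}

We apply these lemmas to the norms of one row. Let $s<\infty$ and
\[
\alpha_i:=(nM_q^s)^{-1/s}\|\eta_i\|_s,\qquad \beta_i:=n^{-1/q}\|\eta_i\|_q,\qquad b_i:=\frac{\rho_i^p-1}{p},
\]
so that $b_i=0$ for $p=\infty$. Only $\alpha_i$ depends on $s$.

\begin{lem}\label{lem:row}
The variable $b_i$ is centred with variance $\frac1{np}$. Each of $b_i$, $\rho_i-1$, $\alpha_i-1$, $\beta_i-1$ is $\cO(n^{-1/2})$, and
\[
\rho_i=1+b_i+\cO(n^{-1}),\qquad \alpha_i-\beta_i=\frac1n\sum_{j=1}^n\psi(\eta_{i,j})+\cO(n^{-1}).
\]
\end{lem}

\begin{proof}
For $p<\infty$, $b_i$ is the average of the $n$ centred variables $(|\xi_{i,j}|^p-1)/p$, which have variance $1/p$ and finite moments of all orders. Hence $b_i=\cO(n^{-1/2})$ by Lemma~\ref{lem:av}. It follows that $\rho_i=(1+pb_i)^{1/p}=\cO(1)$, and Lemma~\ref{lem:taylor} gives $\rho_i=1+b_i+\cO(n^{-1})$. For $p=\infty$ the same formula holds because $0\le1-\rho_i\le E_i/n$. The identical argument applies to $\alpha_i$ and $\beta_i$, with the averages over $j$ of $(|\eta_{i,j}|^s/M_q^s-1)/s$ and of $(|\eta_{i,j}|^q-1)/q$ in place of $b_i$.
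\end{proof}

\section{Proofs of the Poincar\'e--Maxwell--Borel principles}

\subsection{Proof of the probabilistic representation}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
The densities of $\xi_i$ and $\eta_i$ are proportional to $g_p(\|x\|_p)$ and $g_q(\|x\|_q)$. By~(P), the law of $\Theta_i$ is the cone measure of $\ell_q^n$, and $\rho_i$ has density proportional to $t^{n-1}g_p(n^{1/p}t)$. So $\rho_i^n$ has density proportional to $g_p(n^{1/p}t^{1/n})=g_{p/n}(t)$. Since $(R_i)_{i\le m}$ depends only on $E$ and the $\xi_i$, part~(b) follows.

By the converse direction of~(P), $G_i:=\rho_i\Theta_i$ has density proportional to $g_p(n^{1/p}\|x\|_q)$. The matrix $G$ with rows $G_1,\dots,G_m$ thus has density proportional to
\[
\prod_{i=1}^m g_p(n^{1/p}\|x_i\|_q)=g_p(n^{1/p}\|x\|_{p,q}).
\]
For $p=\infty$ this says that $X=G$ is uniform on $\B_{p,q}^{m,n}$. For $p<\infty$ we have $X=\e^{-E/(mn)}\,G/\|G\|_{p,q}$. By~(P), the law of $G/\|G\|_{p,q}$ is the cone measure of $\|\cdot\|_{p,q}$. The independent factor $\e^{-E/(mn)}$ has density $mn\,t^{mn-1}$ on $[0,1]$. Hence $X$ is uniform, again by~(P). This proves~(a).

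Applying~\eqref{eq:polar} in each row shows that $(R_i)_{i\le m}$ has density proportional to $\prod_it_i^{n-1}$ on $\B_p^m\cap[0,\infty)^m$. The substitution $u_i=t_i^n$ evaluates the integral of this product as $(2n)^{-m}\vol(\B_{p/n}^m)$, which gives~(c).
\end{proof}

\subsection{Proofs of Theorems~\ref{A} and~\ref{B}}

\begin{proof}
Lemmas~\ref{lem:row} and~\ref{lem:av} give $\bar b=\cO((mn)^{-1/2})$. Since $T=\e^{E/(mn)}(1+p\bar b)^{1/p}$ for $p<\infty$, we have $T\toP1$ whenever $mn\to\infty$. Fix $i$ and $j$. In the regime of Theorem~\ref{A}, formula~\eqref{eq:X} yields $m^{1/p}X_i\toP\rho_i\Theta_i$ and $m^{1/p}R_i\toP\rho_i$. In the regime of Theorem~\ref{B}, Lemma~\ref{lem:row} yields
\[
\widetilde X_{i,j}=\frac{\rho_i}{T\beta_i}\,\eta_{i,j}\toP\eta_{i,j}.
\]
This proves part~(a) of both theorems.

For Theorem~\ref{B}(b), let $f$ be bounded and continuous. By symmetry the law of $(\widetilde X_{i,j},\eta_{i,j})$ is the same for all $i\le m$ and $j\le n$, and the $\eta_{i,j}$ are independent. Therefore
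\[
\E\biggl|\frac1{mn}\sum_{i,j}f(\widetilde X_{i,j})-\E f(\eta_{1,1})\biggr|\le\E\bigl|f(\widetilde X_{1,1})-f(\eta_{1,1})\bigr|+\frac{\sup|f|}{\sqrt{mn}}\longrightarrow0 .
\]
The L\'evy--Prokhorov metric induces the weak topology, so every ball around $\cL(\eta_{1,1})$ contains a neighbourhood defined by finitely many such $f$. The claim follows. The same estimate for the $m$ pairs $(m^{1/p}R_i,\rho_i)$, and for the $m$ pairs $(m^{1/p}X_i,\rho_i\Theta_i)$, proves Theorem~\ref{A}(b).
\end{proof}

\section{Proofs of the weak limit theorems}\label{sec:weak}

Put
\[
Y_i:=\rho_i^r\|\Theta_i\|_s^r,\qquad a_i:=\frac{Y_i-\mu_n}{r\mu_n},\qquad u:=\frac E{mn}.
\]
The pairs $(a_i,b_i)$ are i.i.d.\ and centred, and~\eqref{eq:X} gives the exact formula
\begin{equation}\label{eq:F}
F=(1+r\bar a)^{1/r}\,(1+p\bar b)^{-1/p}\,\e^{-u}.
\end{equation}
For $p=\infty$ only the first factor is present, and $\bar b$, $p\bar b^2$, and $u$ are to be read as $0$ below. All entries of $X$ lie in $[-1,1]$, so we also have the crude bound
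\begin{equation}\label{eq:crude}
0\le F\le m^{1/p}n^{1/s}\mu_n^{-1/r}.
\end{equation}

\subsection{Proof of the expansion}

\begin{proof}[Proof of Theorem~\ref{F}]
\textit{Step 1: one row.} We prove the stated expansions of $\mu_n^{1/r}$, together with
\begin{equation}\label{eq:row}
a_i-b_i=\begin{cases}
\frac1n\sum_{j=1}^n\psi(\eta_{i,j})+\cO(n^{-1})&\text{in case (a)},\\[3pt]
\frac{r-p}2\bigl(b_i^2-\frac1{np}\bigr)+\cO(n^{-3/2})&\text{in case (b)},\\[3pt]
\frac1n(1-E_i)+\cO(n^{-2})&\text{in case (c)}.
\end{cases}
\end{equation}
In case~(a) we have $Y_i/c_n^r=(\rho_i\alpha_i/\beta_i)^r$. This is $\cO(n^{r/q})$, because $\|\Theta_i\|_s\le n^{1/s}$ and $\rho_i=\cO(1)$. So Lemma~\ref{lem:taylor} applies to $Z=(\rho_i-1,\alpha_i-1,\beta_i-1)$ with $\varepsilon=n^{-1/2}$, and with Lemma~\ref{lem:row} it gives the first line below. In cases~(b) and~(c) we have $c_n=1$ and $Y_i=\rho_i^r=\cO(1)$. Lemma~\ref{lem:taylor}, applied to $Z=b_i$ and to $Z=E_i/n$, gives the other two lines:
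\begin{align*}
\text{(a)}\qquad& Y_i/c_n^r=1+rb_i+\tfrac rn\textstyle\sum_{j=1}^n\psi(\eta_{i,j})+\cO(n^{-1}),\\
\text{(b)}\qquad& Y_i=(1+pb_i)^{r/p}=1+rb_i+\tfrac{r(r-p)}2\,b_i^2+\cO(n^{-3/2}),\\
\text{(c)}\qquad& Y_i=\e^{-rE_i/n}=1-\tfrac rnE_i+\cO(n^{-2}).
\end{align*}
Taking expectations, we find that $\mu_n/c_n^r$ equals
\[
1+\cO(n^{-1}),\qquad 1+\tfrac{r(r-p)}{2pn}+\cO(n^{-3/2}),\qquad 1-\tfrac rn+\cO(n^{-2}),
\]
respectively. As $\mu_n>0$ for every $n$, this yields the expansions of $\mu_n^{1/r}$, and also $c_n^r/\mu_n=1+\cO(n^{-1})$. Subtracting from each of the three lines its expectation and multiplying by $c_n^r/(r\mu_n)$ gives~\eqref{eq:row}. In particular, $a_i=\cO(n^{-1/2})$ in all cases.

\smallskip
\textit{Step 2: averaging over the rows.} The left-hand side of~\eqref{eq:row} and the main terms on the right are centred functions of $(\xi_i,\eta_i)$. Hence the remainders are i.i.d.\ and centred, and Lemma~\ref{lem:av} gives
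\begin{equation}\label{eq:rows}
\bar a-\bar b=\begin{cases}
\frac1{mn}\sum_{i,j}\psi(\eta_{i,j})+\cO(m^{-1/2}n^{-1})&\text{in case (a)},\\[3pt]
\frac{r-p}2\bigl(\frac1m\sum_ib_i^2-\frac1{np}\bigr)+\cO(m^{-1/2}n^{-3/2})&\text{in case (b)},\\[3pt]
\frac1{mn}\sum_i(1-E_i)+\cO(m^{-1/2}n^{-2})&\text{in case (c)}.
\end{cases}
\end{equation}
The same lemma shows that $\bar a$ and $\bar b$ are $\cO((mn)^{-1/2})$. In cases~(b) and~(c) it also shows that $\bar a-\bar b=\cO(m^{-1/2}n^{-1})$, since there $a_i-b_i=\cO(n^{-1})$.

\smallskip
\textit{Step 3: the norm.} By~\eqref{eq:crude} and Step~1, $F=\cO(m^{1/p}n^{1/q})$. So Lemma~\ref{lem:taylor} applies to~\eqref{eq:F} with $Z=(\bar a,\bar b,u)$, $\varepsilon=(mn)^{-1/2}$, and $l=3$. Since $u=\cO(\varepsilon^2)$, the quadratic terms containing $u$ belong to the remainder, and
\begin{equation}\label{eq:second}
F-1=(\bar a-\bar b)-u+Q+\cO\bigl((mn)^{-3/2}\bigr),\qquad Q:=\tfrac12\bigl((\bar a-\bar b)^2-r\bar a^2+p\bar b^2\bigr).
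\end{equation}
We insert~\eqref{eq:rows} and multiply by $mn$. Part~(a) follows because $u$ and $Q$ are $\cO((mn)^{-1})$. Part~(c) follows because there $u=0$ and $Q=\frac{1-r}2\,\bar a^2=\cO(m^{-1}n^{-2})$. In case~(b), the relation $\bar a=\bar b+\cO(m^{-1/2}n^{-1})$ gives $Q=-\frac{r-p}2\,\bar b^2+\cO(m^{-1}n^{-3/2})$, so
\[
F-1=\frac{r-p}2\biggl(\frac1m\sum_{i=1}^m(b_i-\bar b)^2-\frac1{np}\biggr)-\frac E{mn}+\cO(m^{-1/2}n^{-3/2}).
\]
This is part~(b), as $b_i=W_i/\sqrt{np}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{C}, \ref{D}, and~\ref{E}}

Terms that tend to $0$ in probability are discarded by Slutsky's theorem.

\begin{proof}[Proof of Theorem~\ref{C}]
Here $n$ is fixed. Since $\|\Theta_i\|_s\le n^{1/s}$, also for $s=\infty$, the pair $(a_i,b_i)$ has finite moments of all orders. Thus $(\bar a,\bar b,u)=\cO(m^{-1/2})$ by Lemma~\ref{lem:av}. From \eqref{eq:F}, \eqref{eq:crude}, and Lemma~\ref{lem:taylor} we get $F-1=\bar a-\bar b+\cO(m^{-1})$. The classical central limit theorem now gives a centred Gaussian limit with variance $\Var(a_1-b_1)$. This equals $\sigma^2$, because the independence of $\rho_1$ and $\Theta_1$ and Proposition~\ref{prop:rep}(b) give
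\[
\Var a_1=\frac{M_{p/n}^{2r/n}\,\E\|\Theta_1\|_s^{2r}}{(r\mu_n)^2}-\frac1{r^2},\qquad
\Cov(a_1,b_1)=\frac{C_{p/n}^{p/n,r/n}}{prM_{p/n}^{r/n}},\qquad \Var b_1=\frac1{np}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Here $m$ is fixed, and $m^{1/p-1/r}\|X\|_{r,s}=\mu_n^{1/r}F$. Multiplying the two expansions in each part of Theorem~\ref{F}, we obtain
\begin{align*}
\text{(a)}\qquad&\sqrt n\,\bigl(c_n^{-1}\mu_n^{1/r}F-1\bigr)=\frac1{m\sqrt n}\sum_{i,j}\psi(\eta_{i,j})+\cO(n^{-1/2}),\\
\text{(b)}\qquad&mn\bigl(1-\mu_n^{1/r}F\bigr)=E+\frac{p-r}{2p}\sum_{i=1}^m(W_i-\overline W)^2+\cO(n^{-1/2}),\\
\text{(c)}\qquad&mn\bigl(1-\mu_n^{1/r}F\bigr)=\sum_{i=1}^mE_i+\cO(n^{-1/2}).
\end{align*}
Part~(a) follows from the classical central limit theorem, and part~(c) is immediate. In~(b), the vector $(W_i)_{i\le m}$ is independent of $E$ and converges in distribution to $(N_i)_{i\le m}$. The sum $\sum_{i=1}^m(N_i-\overline N)^2$ is the squared length of the projection of a standard Gaussian vector onto a hyperplane, so it has the law of $\sum_{i=1}^{m-1}N_i^2$.
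\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
For $p<\infty$ we have $W_i=\cO(1)$ by Lemma~\ref{lem:row}, and hence $m\overline W^2=\cO(1)$ by Lemma~\ref{lem:av}. Theorem~\ref{F} therefore reads
\begin{align*}
\text{(a)}\qquad&\sqrt{mn}\,(F-1)=\frac1{\sqrt{mn}}\sum_{i,j}\psi(\eta_{i,j})+\cO(n^{-1/2}),\\
\text{(b)}\qquad&\sqrt m\,n\,(F-1)=\frac{r-p}{2p}\,\frac1{\sqrt m}\sum_{i=1}^m(W_i^2-1)+\cO(m^{-1/2}+n^{-1/2}),\\
\text{(c)}\qquad&\sqrt m\,n\,(F-1)=\frac1{\sqrt m}\sum_{i=1}^m(1-E_i)+\cO(n^{-1/2}).
\end{align*}
In~(a) and~(c) the summands are i.i.d.\ and centred, with a law that does not depend on $n$, so the classical central limit theorem applies. In~(b) the summands $W_i^2-1$ are i.i.d.\ and centred for each $n$, and their third absolute moments are bounded in $n$. Their variance tends to $\Var(N^2)=2$, because $W_1\tod N$ and $W_1=\cO(1)$. The Lyapunov ratio is thus at most a constant times $m^{-1/2}$, and Lyapunov's central limit theorem gives $m^{-1/2}\sum_{i=1}^m(W_i^2-1)\tod\sqrt2\,N$.
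\end{proof}

\end{document}
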